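\documentclass[12pt,a4paper]{amsart}
\usepackage[hmargin=28mm,vmargin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\def\NN{\mathbb N}\def\ZZ{\mathbb Z}\def\RR{\mathbb R}
\def\cG{\mathcal G}\def\cH{\mathcal H}\def\cK{\mathcal K}
\def\cN{\mathcal N}\def\cP{\mathcal P}\def\cS{\mathcal S}
\def\cT{\mathcal T}\def\cB{\mathcal B}\def\fK{\mathfrak K}
\def\Ind{\mathrm{Ind}}\def\Ktop{K^{\mathrm{top}}}

\begin{document}

\title[The equivariant coarse Baum-Connes conjecture and hyperbolicity]{The equivariant coarse Baum-Connes conjecture for actions by hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

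\begin{abstract}
We prove the equivariant coarse Baum-Connes conjecture for every proper isometric action of a hyperbolic group $\Gamma$ on a bounded geometry space $X$ whose quotient $X/\Gamma$ is coarsely embeddable. The group may have property (T), and nothing is assumed about the distortion of the orbits. For an arbitrary quotient, we identify the equivariant index map with a coarse assembly map of $X/\Gamma$ with coefficients. We also show that the theorem becomes false if ``hyperbolic'' is replaced by ``amenable''.
\end{abstract}

\maketitle
\parskip 4pt

\section{Introduction}

An elliptic operator on a complete manifold, invariant under a proper action of a discrete group, has a higher index in the $K$-theory of the equivariant Roe algebra. This index obstructs invariant metrics of uniformly positive scalar curvature, so one wants to compute the group in which it lives. Let a countable group $\Gamma$ act properly and isometrically on a discrete metric space $X$ with bounded geometry. The \emph{equivariant coarse Baum-Connes conjecture} \cite{Roe96,WY20} predicts that the equivariant index map
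\[
\Ind^\Gamma:\lim_{r\to\infty}K_*^\Gamma(P_r(X))\longrightarrow K_*(C^*(X)^\Gamma)
\]
is bijective, where $P_r(X)$ is the Rips complex at scale $r$.

For cocompact actions this is the Baum-Connes conjecture for $\Gamma$. It holds, even with coefficients, for a-T-menable groups by Higson and Kasparov \cite{HK01} and for hyperbolic groups by Lafforgue \cite{Laf12}. For the trivial group it is the coarse Baum-Connes conjecture, which Yu \cite{Yu00} proved for spaces that coarsely embed into Hilbert space. For general spaces both surjectivity \cite{HLS02} and injectivity \cite{OAI26} can fail. The basic question in the equivariant theory is therefore whether a good group and a good quotient $X/\Gamma$ are enough.

Injectivity was obtained by Shan \cite{Sha08} under non-positive curvature, and by Fu, Wang and Yu \cite{FWY20} for actions of bounded distortion with $\Gamma$ and $X/\Gamma$ coarsely embeddable. Guo \cite{Guo26} recently gave a groupoid model of $\Ind^\Gamma$ for free actions, and deduced injectivity when $X$ itself is coarsely embeddable. Bijectivity was proved by Fu and Wang \cite{FW16} for equivariantly coarsely embeddable spaces, and by Deng, Fu and Wang \cite{DFW21} for amenable groups with uniformly equivalent orbits and coarsely embeddable quotient. Fu and Zhang \cite{FZ22} extended the latter result to actions of a-T-menable groups with controlled distortion.

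Two restrictions run through this list. The bijectivity results only concern a-T-menable groups, so they exclude every infinite group with property (T). The results which treat $\Gamma$ and $X/\Gamma$ separately need a distortion hypothesis, which already fails for a cyclic group acting on the hyperbolic plane (Example \ref{ex:plane}). Our main result has neither restriction.

\begin{thm}\label{thm:main}
Let $\Gamma$ be a hyperbolic group, or any subgroup of a finite product of hyperbolic groups, acting properly and isometrically on a discrete metric space $X$ with bounded geometry. If $X/\Gamma$ coarsely embeds into Hilbert space, then $\Ind^\Gamma$ is an isomorphism for $*=0,1$.
\end{thm}

For instance, let $M$ be a coarsely embeddable complete Riemannian manifold of bounded geometry. The theorem applies to the preimage of a net in \emph{every} Galois cover of $M$ with hyperbolic deck group.

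Theorem \ref{thm:main} comes from a comparison theorem which assumes nothing about the quotient. A \emph{$\Gamma$-limit group} is a finitely generated subgroup of an ultrapower of $\Gamma$. We call $\Gamma$ \emph{uniformly fragile} if the finite subgraphs of its Cayley graphs can be cut cheaply into pieces of bounded size, with bounds depending only on the \emph{number} of generators (Definition \ref{defn:fragile}). We write $G(Y)$ for the coarse groupoid of a space $Y$.

\begin{thm}\label{thm:comparison}
Let a countable group $\Gamma$ act properly and isometrically on a discrete metric space $X$ with bounded geometry, with stabilisers of bounded order. Assume one of the following.
\begin{enumerate}
\item[(A)] $\Gamma$ is uniformly fragile, and every $\Gamma$-limit group satisfies the Baum-Connes conjecture with coefficients.
\item[(B)] $\Gamma$ satisfies the Baum-Connes conjecture with coefficients, and the action has controlled distortion.
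\end{enumerate}
Then there is a $G(X/\Gamma)$-algebra $B$ such that $\Ind^\Gamma$ is isomorphic to the assembly map
\[
\Ktop_*(G(X/\Gamma);B)\longrightarrow K_*(B\rtimes_rG(X/\Gamma)).
\]
In particular, $\Ind^\Gamma$ is an isomorphism if $X/\Gamma$ satisfies the coarse Baum-Connes conjecture with coefficients.
\end{thm}

Case (B) contains the theorem of Fu and Zhang, and we shall verify (A) for hyperbolic groups. One might hope that controlled distortion can also be removed for a-T-menable groups. It cannot.

\begin{thm}\label{thm:counter}
There is a finitely generated amenable group $\Gamma$ acting freely and isometrically on a discrete metric space $X$ with bounded geometry, such that $X/\Gamma$ is isometric to a subset of $\ZZ$ and $\Ind^\Gamma$ is not surjective.
\end{thm}

We do not know whether (A) is necessary for a distortion-free theorem. Our method also gives nothing for higher rank lattices, because it takes the conjecture with coefficients as an input.

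Let us describe the proof. The equivariant coarse groupoid is an extension of $G(X/\Gamma)$ by a bundle of groups. Controlled distortion makes this bundle constant with fibre $\Gamma$. Without it the orbits carry unrelated metrics, and the fibres at infinity are unions of $\Gamma$-limit groups. We then need the conjecture for these fibres, and we need reduced norms in nearby fibres to be controlled by the norm in the limit. The first follows from the structure theory of limit groups \cite{Sel09,WR19}. The second follows from uniform fragility, which we prove by an argument with Gromov products. Finally we descend to $G(X/\Gamma)$. Unlike \cite{DFW21,FZ22}, we use no Bott or Dirac map for $\Gamma$, and this is why property (T) is not an obstacle.

Several ideas come from elsewhere. Uniform fragility is a combinatorial form of Ozawa's uniform exactness \cite{Oza26}. He established that property for a class containing free groups and their limit groups, and showed that it forces convergence of reduced norms. Passing from fibres to bundles is in the spirit of \cite{Bon20,BP24}, and the descent is modelled on the theorems on group extensions in \cite{CE01,OO01a}. Theorem \ref{thm:counter} adapts Higson's trace argument for expanders (see \cite{HLS02} and \cite[Chapter 13]{WY20}).

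Section \ref{sec:pre} contains definitions and the results we quote. Section \ref{sec:red} reduces the problem to second countable groupoids. Section \ref{sec:fragile} proves that hyperbolic groups are uniformly fragile. Section \ref{sec:bundle} treats the bundle and Section \ref{sec:descent} the descent. The theorems are proved in Sections \ref{sec:proof} and \ref{sec:counter}, and Appendix \ref{sec:app} deals with limit groups.

\section{Preliminaries}\label{sec:pre}

\subsection{Notions from coarse geometry}

A \emph{$\Gamma$-space} is a discrete metric space $X$ with bounded geometry, carrying a proper isometric action of $\Gamma$. We put $Y=X/\Gamma$, with the metric $d(\Gamma x,\Gamma x')=\min_g d(x,gx')$. It has bounded geometry as well. We refer to \cite{WY20} for $C^*(X)^\Gamma$ and $\Ind^\Gamma$. Two homomorphisms are called \emph{isomorphic} if they are the rows of a commutative square whose columns are isomorphisms.

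Fix a proper length function $|\cdot|$ on $\Gamma$. As in \cite{FZ22}, the action has \emph{controlled distortion} if there are orbit representatives $(x_y)_{y\in Y}$ and proper non-decreasing functions $\rho_\pm$ with
\begin{equation}\label{eq:distortion}
\rho_-(|g|)\le d(x_y,gx_y)\le\rho_+(|g|)\qquad(g\in\Gamma,\ y\in Y).
\end{equation}

An \emph{$\varepsilon$-cut} of a finite graph is a random set of edges which contains each edge with probability at most $\varepsilon$. Its \emph{pieces} are the connected components left after these edges are deleted. Statements about pieces are meant for every outcome. An $\varepsilon$-cut followed by $\varepsilon'$-cuts of its pieces is an $(\varepsilon+\varepsilon')$-cut.

\begin{defn}\label{defn:fragile}
A \emph{$k$-graph} in a group $\Gamma$ is a finite graph with vertex set contained in $\Gamma$ for which there is a set $S=S^{-1}\subseteq\Gamma$, with $1\in S$ and $\#S\le k$, such that every edge has the form $\{y,ys\}$ with $s\in S$. The group is \emph{uniformly fragile} if for all $k$ and $\varepsilon>0$ there is $N(k,\varepsilon)$ such that every $k$-graph has an $\varepsilon$-cut whose pieces have at most $N(k,\varepsilon)$ vertices.
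\end{defn}

The word ``fragile'' is borrowed from graph theory \cite{Dvo16}. Every $k$-graph in an ultrapower of $\Gamma$ is isomorphic to a $k$-graph in $\Gamma$. Hence the same function $N$ works for all subgroups of all ultrapowers of $\Gamma$.

\subsection{Comparing different geometric hypotheses}

Hypothesis (A) concerns only the group, while (B) restricts the action. The restriction is severe.

\begin{ex}\label{ex:plane}
Let $g$ be a hyperbolic isometry of the hyperbolic plane, and let $X$ be a $\langle g\rangle$-invariant net. The displacement $d(x,gx)$ is constant on orbits, and tends to infinity with the distance from $x$ to the axis. So the upper bound in \eqref{eq:distortion} fails for every choice of representatives. The action does not even have bounded distortion in the sense of \cite{FWY20}.
\end{ex}

Let $\cB$ be the class of countable groups satisfying the Baum-Connes conjecture with coefficients.

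\begin{prop}\label{prop:groups}
The class $\cB$ contains a-T-menable groups \cite{HK01} and hyperbolic groups \cite{Laf12}. It is closed under subgroups, finite direct products and increasing unions, and it contains the fundamental group of any finite graph of groups with vertex groups in $\cB$ \cite{CE01,OO01a,OO01b,MN06}.
\end{prop}

The following is proved in Appendix \ref{sec:app}.

\begin{prop}\label{prop:limit}
If $\Gamma$ is hyperbolic, then every $\Gamma$-limit group belongs to $\cB$.
\end{prop}

\subsection{The Baum-Connes conjecture for ample groupoids}

Our groupoids are locally compact, Hausdorff and $\sigma$-compact, with range and source maps $r$ and $s$. An \'etale groupoid is \emph{ample} if its compact open bisections form a basis. For a $\cG$-algebra $A$ we denote the assembly map by
\[
\mu(\cG,A):\Ktop_*(\cG;A)\longrightarrow K_*(A\rtimes_r\cG).
\]
We write $A|_U$ for the restriction of $A$ to an open set $U$ of units, and $A_\omega$ for its fibre at a unit $\omega$. If $\cG$ is second countable, $\mu(\cG,A)$ is the direct limit of the maps $\mu(\cG,A')$ over the separable $\cG$-subalgebras $A'\subseteq A$.

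Let $\cG$ be second countable and ample, and let $KK^\cG$ be the Kasparov category of separable $\cG$-algebras. It is triangulated by mapping cones, and is universal for homotopy invariant, stable and split exact functors \cite[Section 1]{BP24}. Let $\cP_\cG$ be the localising subcategory generated by the proper $\cG$-algebras. Let $\cN_\cG$ consist of the objects whose restriction to each proper open subgroupoid $H$ is zero in $KK^H$.

\begin{prop}[B\"onicke-Proietti \cite{BP24}]\label{prop:BP}
Every $A\in KK^\cG$ lies in an exact triangle
\[
\Sigma N(A)\longrightarrow P(A)\longrightarrow A\longrightarrow N(A),
\]
functorial in $A$, with $P(A)\in\cP_\cG$ and $N(A)\in\cN_\cG$. The induced map from $K_*(P(A)\rtimes_r\cG)$ to $K_*(A\rtimes_r\cG)$ is naturally isomorphic to $\mu(\cG,A)$. It is bijective if $A\in\cP_\cG$.
\end{prop}

\begin{prop}[Going-Down principle \cite{Bon20}]\label{prop:down}
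Let $A$ be a separable $\cG$-algebra. If $K_*(A|_{H^{(0)}}\rtimes H)=0$ for every compact open subgroupoid $H$, then $\Ktop_*(\cG;A)=0$.
\end{prop}

This is the main theorem of \cite{Bon20} for the morphism $A\to0$, combined with the Green-Julg isomorphism. It applies in particular to countable groups and their finite subgroups.

\subsection{(Equivariant) coarse groupoids}

Let $X$ be a free $\Gamma$-space. Then $(X\times X)/\Gamma$ is a discrete groupoid over $Y$, with $[x,x'][x',x'']=[x,x'']$. Put $E_R=\{[x,x']:d(x,x')\le R\}$. A \emph{partial translation} is a subset of some $E_R$ on which $r$ and $s$ are injective. Each $E_R$ is a finite union of partial translations. The \emph{equivariant coarse groupoid} of \cite{Guo26} is
\[
G(X,\Gamma)=\bigcup_R\overline{E_R}\subseteq\beta\big((X\times X)/\Gamma\big).
\]
It is ample with unit space $\beta Y$. Taking the trivial group acting on $Y$ gives the coarse groupoid $G(Y)$ of \cite{STY02}, which is principal. We write $\fK$ for the compact operators.

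\begin{prop}[{Guo \cite[Theorem 1.1]{Guo26}}]\label{prop:Guo}
For a free $\Gamma$-space $X$, the map $\Ind^\Gamma$ is isomorphic to $\mu\big(G(X,\Gamma),\ell^\infty(X,\fK)^\Gamma\big)$.
\end{prop}

Following \cite{Tu12}, we say that $Y$ satisfies the \emph{coarse Baum-Connes conjecture with coefficients} if $\mu(G(Y),B)$ is bijective for all $B$.

\begin{prop}[\cite{STY02,Tu99,Tu12}]\label{prop:STY}
\leavevmode
\begin{enumerate}
\item A coarsely embeddable space with bounded geometry satisfies the coarse Baum-Connes conjecture with coefficients.
\item If a second countable \'etale groupoid $\cG$ with compact unit space acts on a compact space $Z$, then $\mu(\cG\ltimes Z,A)$ and $\mu(\cG,A)$ are isomorphic for every $\cG\ltimes Z$-algebra $A$.
\end{enumerate}
\end{prop}

\section{Reduction}\label{sec:red}

\begin{lem}\label{lem:free}
It suffices to prove Theorem \ref{thm:comparison} for free actions.
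\end{lem}

\begin{proof}
Choose orbit representatives $x_y$, satisfying \eqref{eq:distortion} in case (B). Put $\widetilde X=\Gamma\times Y$ and $p(g,y)=gx_y$. Let distinct points $u,v\in\widetilde X$ have distance $d(p(u),p(v))+1$. Since the stabilisers have bounded order, $\widetilde X$ is a free $\Gamma$-space. Its quotient has the same coarse groupoid as $Y$, and controlled distortion is preserved.

The map $p$ is an equivariant coarse equivalence, so it identifies the $K$-theories of the equivariant Roe algebras. It also induces a proper map $P_{r+1}(\widetilde X)\to P_r(X)$. Sending $x$ to the barycentre of $p^{-1}(x)$ and extending affinely gives an equivariant section. Linear interpolation shows that this section is a proper equivariant homotopy inverse. By naturality, the two index maps are isomorphic.
\end{proof}

\begin{prop}\label{prop:model}
Let $X$ be a free $\Gamma$-space. There is a second countable ample groupoid $\cG$, with compact unit space $\Omega$ and acting on $\beta Y$, such that:
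\begin{enumerate}
\item the isotropy bundle $\cK=\{\gamma\in\cG:r(\gamma)=s(\gamma)\}$ is open and acts trivially on $\beta Y$;
\item $\cG\ltimes\beta Y\cong G(X,\Gamma)$ and $(\cG/\cK)\ltimes\beta Y\cong G(Y)$;
\item each fibre $\cK_\omega$ is a countable subgroup of an ultrapower of $\Gamma$;
\item if the action has controlled distortion, then $\cK\cong\Omega\times\Gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
We refine \cite[Lemma 3.3]{STY02}. Call a partial translation $t$ \emph{pure} if either $r=s$ on $t$, or $r(t)\cap s(t)=\emptyset$. Graphs of degree at most two are $3$-colourable, so each partial translation is a union of four pure ones. Hence we can choose a countable family $\cS$ of partial translations with the following properties. It contains the unit space $Y$, and is closed under products, inverses, intersections and differences. Each $E_R$ is covered by finitely many members. Each member is a finite union of pure members. If \eqref{eq:distortion} holds, we also require that $\cS$ contain the partial translations $t_g=\{[x_y,gx_y]:y\in Y\}$ for $g\in\Gamma$.

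The subsets of $Y$ lying in $\cS$ form a countable Boolean algebra. Let $\Omega$ be its Stone space, a quotient of $\beta Y$, and let $\cG$ be the groupoid of germs of $\cS$ over $\Omega$. Thus $t$ and $t'$ have the same germ at an ultrafilter $\omega$ exactly when $s(t\cap t')\in\omega$. This groupoid is second countable and ample, and it is Hausdorff because $\cS$ is closed under differences. Sending a germ $[t,\omega]$ and a lift $\tilde\omega\in\beta Y$ of $\omega$ to the element of $\overline t$ with source $\tilde\omega$ gives $\cG\ltimes\beta Y\cong G(X,\Gamma)$.

Every germ has a pure representative, which gives (1). The map $(r,s)$ sends $E_R$ onto $\{(y,y'):d(y,y')\le R\}$ and is injective on partial translations. It therefore extends to a surjective local homeomorphism $G(X,\Gamma)\to G(Y)$. Its kernel is the isotropy bundle, since $G(Y)$ is principal. This proves (2).

The group $\cK_\omega$ is the isotropy group of $G(X,\Gamma)$ at $\tilde\omega$. That group consists of the families $(g_y)\in\Gamma^Y$ with $\sup_yd(x_y,g_yx_y)<\infty$, modulo equality $\tilde\omega$-almost everywhere. This proves (3). Finally assume \eqref{eq:distortion}. The $t_g$ are disjoint, satisfy $t_gt_h=t_{gh}$, and finitely many of them cover the part of $E_R$ where $r=s$. This proves (4).
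\end{proof}

\section{Uniform fragility of hyperbolic groups}\label{sec:fragile}

This section supplies the geometric input.

\begin{prop}\label{prop:fragile}
Hyperbolic groups are uniformly fragile.
\end{prop}

The generators $S$ can be arbitrarily long and of very different lengths, so property A of $\Gamma$ does not apply directly. We shall attach to each vertex $y$ a point on a geodesic from $1$ to $y$, in such a way that this point moves a bounded distance along uncut edges.

\subsection{Three elementary cuts}

Fix a hyperbolic group $\Gamma$ with a word metric $d$. All constants in this section may depend on $(\Gamma,d)$, but not on $S$.

\begin{lem}\label{lem:cuts}
Consider a finite graph with vertex set $V$, and let $\varepsilon>0$.
\begin{enumerate}
\item For $Q\subseteq V$ and an integer $\ell\ge1$, there is a $1/\ell$-cut such that each piece either misses $Q$ or lies within graph distance $\ell-1$ of $Q$.
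\item Let $\varphi:V\to\ZZ$ and $D\subseteq\ZZ$ with $\#D\le m$. Suppose that $\varphi(y')\in\{\varphi(y),-\varphi(y)\}+D$ for all adjacent $y,y'$. Then there is an $\varepsilon$-cut such that $\varphi$ takes at most $C(m,\varepsilon)$ values on each piece.
\item Let $w:V\to\Gamma$ satisfy $d(w(y),w(y'))\le c$ for all adjacent $y,y'$. Then there is an $\varepsilon$-cut such that $w$ takes at most $C'(c,\varepsilon)$ values on each piece.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), choose $j$ uniformly in $\{0,\dots,\ell-1\}$, and delete the edges joining the vertices at distances $j$ and $j+1$ from $Q$.

For the rest we use a standard sampling device. Suppose that each possible value $z$ of our function is given a finite non-empty set $B_z$, that no point lies in more than $C$ of these sets, and that
\[
\#(B_z\triangle B_{z'})\le\varepsilon\,\#(B_z\cup B_{z'})
\]
for the values $z,z'$ at adjacent vertices. Order the union of the sets that occur uniformly at random, and delete an edge if $\min B_z\ne\min B_{z'}$. This is an $\varepsilon$-cut. On a piece all the sets $B_z$ share a point, so at most $C$ values occur.

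For (3), such sets are provided by property A of $\Gamma$ \cite{Ada94,HR00}. For (2), let $D_j$ be the set of sums of at most $j$ elements of $D\cup(-D)$. Then $\#D_j\le(2j+1)^m$. Hence $\#D_{j+1}\le(1+\varepsilon/4)\#D_j$ for some $j$ bounded in terms of $m$ and $\varepsilon$. Put $B_z=(z+D_j)\cup(-z+D_j)$. Then $B_{-z}=B_z$, and for $a\in D$ we have
\[
\#(B_z\triangle B_{z+a})\le4(\#D_{j+1}-\#D_j)\le\varepsilon\,\#B_z.
\]
Each integer lies in at most $2\#D_j$ of these sets.
\end{proof}

\subsection{Anchored graphs}

Write $|a|=d(1,a)$ and $(a\cdot b)=\frac12(|a|+|b|-d(a,b))$. For each $a\in\Gamma$ fix a geodesic $\sigma_a:\{0,\dots,|a|\}\to\Gamma$ from $1$ to $a$. By hyperbolicity there is an integer $\delta\ge1$ such that, for all $a,b,c\in\Gamma$ and all integers $n\ge0$:
\begin{enumerate}
\item[(H1)] $(a\cdot c)\ge\min\{(a\cdot b),(b\cdot c)\}-\delta$;
\item[(H2)] if $n\le(a\cdot b)$, then $d(\sigma_a(n),\sigma_b(n))\le\delta$;
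\item[(H3)] if $(a\cdot b)\le n\le|a|$, then $\sigma_a(n)$ is within $\delta$ of a vertex of any geodesic from $a$ to $b$.
\end{enumerate}
Fix $S$ as in Definition \ref{defn:fragile}. For $y\in\Gamma$ and $j\ge1$ put
\[
H_j(y)=\min_{a,b\in yS^j}(a\cdot b),\qquad \psi(y)=\min_{s\in S}(y\cdot ys).
\]
Then $H_{j+1}(y)\le H_j(y)\le\psi(y)\le|y|$. By (H1),
\begin{equation}\label{eq:witness}
(y\cdot yg)\le H_j(y)+\delta\quad\text{for some }g\in S^j.
\end{equation}

\begin{defn}
A $k$-graph with edges given by $S$ is \emph{$R$-anchored} if there is a function $n$ from its vertices to the non-negative integers such that
\[
H_R(y)-1\le n(y)\le\psi(y)
\]
for all vertices $y$, and $|n(y)-n(y')|\le4\delta$ for all adjacent $y,y'$.
\end{defn}

An $R$-anchored graph is $R'$-anchored for all $R'\ge R$.

\begin{lem}\label{lem:anchor}
For all $k$ and $\varepsilon>0$ there is $R$ such that every $k$-graph has an $\varepsilon$-cut with $R$-anchored pieces.
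\end{lem}

\begin{proof}
Put $\ell=\lceil3/\varepsilon\rceil$ and $L=2\ell+1$. Apply Lemma \ref{lem:cuts}(1) to the set $Q$ of vertices $z$ with $H_L(z)\ge H_1(z)-3\delta$. There are two kinds of pieces.

\emph{Pieces within distance $\ell-1$ of $Q$.} Put $n(y)=\lfloor H_{\ell+1}(y)\rfloor$. Two adjacent vertices $y,y'$ are both within graph distance $\ell$ of some $z\in Q$. Then $zS\subseteq yS^{\ell+1}\subseteq zS^L$, and likewise for $y'$. So $H_{\ell+1}(y)$ and $H_{\ell+1}(y')$ both lie in $[H_L(z),H_1(z)]$, an interval of length at most $3\delta$. Hence the piece is $(\ell+1)$-anchored.

\emph{Pieces missing $Q$.} Let $y$ be a vertex of such a piece. By \eqref{eq:witness} there is $g\in S^L$ with
\[
(y\cdot yg)<H_1(y)-2\delta\le(y\cdot ys)-2\delta\qquad\text{for all }s\in S.
\]
Two applications of (H1) give $|(ys\cdot yg)-(y\cdot yg)|\le\delta$. Expanding the Gromov products, this reads
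\[
\big|\,(|ys|-|y|)-(|s^{-1}g|-|g|)\,\big|\le2\delta.
\]
Thus the integers $|ys|-|y|$, for $y$ in the piece and $s\in S$, lie in a set of size at most $m_0=k^{L+1}(4\delta+1)$. Consequently
\[
2\psi(y)-2|y|=\min_{s\in S}\big(|ys|-|y|-|s|\big)
\]
takes at most $km_0$ values on the piece. The increments of $2\psi$ along its edges therefore take at most $k^2m_0^3$ values. By Lemma \ref{lem:cuts}(2), after an $\varepsilon/3$-cut the function $\psi$ takes at most $m=m(k,\varepsilon)$ values on each piece.

Put $\ell'=\lceil3m/\varepsilon\rceil$. In each of these pieces apply Lemma \ref{lem:cuts}(1), with parameter $\ell'$, to every level set of $\psi$. The union of these cuts is an $\varepsilon/3$-cut. Let $W$ be a resulting piece and let $\theta=\min_W\psi$. Since $W$ meets the level set of $\theta$, each $y\in W$ is within graph distance $\ell'-1$ of a vertex $z$ with $\psi(z)=\theta$. Then $zS\subseteq yS^{\ell'}$, and so
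\[
H_{\ell'}(y)\le H_1(z)\le\theta\le\psi(y).
\]
The constant function $n=\lfloor\theta\rfloor$ shows that $W$ is $\ell'$-anchored. We take $R=\max\{\ell+1,\ell'\}$.
\end{proof}

\begin{lem}\label{lem:anchored}
For all $k,R$ and $\varepsilon>0$ there is $N$ such that every $R$-anchored $k$-graph has an $\varepsilon$-cut whose pieces have at most $N$ vertices.
\end{lem}

\begin{proof}
For each vertex $y$ put
\[
w(y)=\sigma_y(n(y)),\qquad u(y)=y^{-1}w(y),\qquad\varphi(y)=|u(y)|.
\]
If $y,y'$ are adjacent, then $n(y)\le(y\cdot y')$, so (H2) gives
\begin{equation}\label{eq:w}
d(w(y),w(y'))\le5\delta.
\end{equation}
By \eqref{eq:witness} there is $g(y)\in S^R$ with $(y\cdot yg(y))\le n(y)+2\delta$. By (H3), $w(y)$ is within $3\delta$ of the geodesic $y\sigma_{g(y)}$. In other words,
\begin{equation}\label{eq:u}
u(y)\text{ is within }3\delta\text{ of }\sigma_{g(y)}.
\end{equation}

We claim that Lemma \ref{lem:cuts}(2) applies to $\varphi$. Put $c=8\delta$. For $s\in S$ and $g,g'\in S^R$, let $Z(s,g,g')$ be the set of points within $c$ of both $\sigma_g$ and $s\sigma_{g'}$. Choose a point $u_0$ in each non-empty such set. If $u$ and $u_0$ are within $c$ of a geodesic starting at $o$, then $|d(o,u)-d(o,u_0)|$ differs from $d(u,u_0)$ by at most $4c$. Using this for $o=1$ and $o=s$, we see that each $u\in Z(s,g,g')$ satisfies
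\[
d(s,u)=d(s,u_0)\pm(|u|-|u_0|)+e,\qquad |e|\le8c,
\]
for a suitable sign. Now consider an edge $y'=ys$. By \eqref{eq:w} we have $d(u(y),su(y'))\le5\delta$. Together with \eqref{eq:u}, this gives $u(y)\in Z(s,g(y),g(y'))$ and $|\varphi(y')-d(s,u(y))|\le c$. Hence $\varphi(y')\in\{\pm\varphi(y)\}+D$, where $D$ consists of the integers within $9c$ of one of the numbers $d(s,u_0)\pm|u_0|$. As $\#D\le2k^{2R+1}(18c+1)$, the claim follows.

By Lemma \ref{lem:cuts}(2) and (3), there is an $\varepsilon$-cut such that the number of values of $(\varphi,w)$ on each piece is bounded in terms of $k,R$ and $\varepsilon$. By \eqref{eq:u}, the value $\varphi(y)$ leaves at most $k^R(6\delta+1)\#B(1,3\delta)$ possibilities for $u(y)$. Since $y=w(y)u(y)^{-1}$, the pieces have bounded size.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fragile}]
Apply Lemma \ref{lem:anchor} and then Lemma \ref{lem:anchored}, each with $\varepsilon/2$.
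\end{proof}

\section{$K$-theory of the isotropy bundle}\label{sec:bundle}

In this section $X$ is a free $\Gamma$-space, and $\cG,\cK,\Omega$ are as in Proposition \ref{prop:model}. Our aim is the following vanishing result.

\begin{prop}\label{prop:vanish}
Assume (A) or (B). Then $K_*(A|_U\rtimes_r\cK|_U)=0$ for every $A\in\cN_\cG$ and every compact open $U\subseteq\Omega$.
\end{prop}

Uniform fragility enters through the next lemma.

\begin{lem}\label{lem:norm}
Suppose that $\Gamma$ is uniformly fragile. For every $\cK$-algebra $A$ and every $\omega_0\in\Omega$, restriction induces an isomorphism
\[
\varinjlim_V\,A|_V\rtimes_r\cK|_V\cong A_{\omega_0}\rtimes_r\cK_{\omega_0},
\]
where $V$ runs over the compact open neighbourhoods of $\omega_0$.
\end{lem}

\begin{proof}
The map has dense range. For a compactly supported section $f$, the norm of its restriction to $V$ is $\sup_{\omega\in V}\|f_\omega\|$, where $f_\omega\in A_\omega\rtimes_r\cK_\omega$. So it suffices to show that $\limsup_{\omega\to\omega_0}\|f_\omega\|\le\|f_{\omega_0}\|$.

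Choose a compact open set $C=C^{-1}\subseteq\cK$ containing $\Omega$ and the support of $f$. Let $k$ bound the sizes of its fibres $C_\omega$, and let $M=\sup_\gamma\|f(\gamma)\|$. Write $\alpha$ for the action. Then $\|f_\omega\|$ is the norm of the $A_\omega$-valued matrix
\[
T_\omega=\big(\alpha_a(f(a^{-1}b))\big)_{a,b\in\cK_\omega}.
\]
For a finite set $W\subseteq\cK_\omega$, let $T_\omega[W]$ be the compression to $W$. Its norm is unchanged by left translations of $W$, and $\|T_\omega\|=\sup_W\|T_\omega[W]\|$.

Fix $\varepsilon>0$ and put $N=N(k,\varepsilon)$. Join distinct $a,b\in W$ when $a^{-1}b\in C_\omega$. By Proposition \ref{prop:model}(3), this graph has an $\varepsilon$-cut with pieces of size at most $N$. Each piece lies in a left translate of $C_\omega^N$. Let $T'$ be the direct sum of the compressions of $T_\omega$ to the pieces, so that $\|T'\|\le\|T_\omega[C_\omega^N]\|$. The difference between $T_\omega[W]$ and the expectation of $T'$ has at most $k$ non-zero entries in each row and column, each of norm at most $\varepsilon M$. By the Schur test,
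\[
\|f_\omega\|\le\|T_\omega[C_\omega^N]\|+k\varepsilon M\qquad\text{for all }\omega\in\Omega.
\]
Over a small neighbourhood $V$ of $\omega_0$, the compact open set $C^N$ is a disjoint union of finitely many sections. Hence the $T_\omega[C_\omega^N]$ are the fibres of a single finite matrix over $A|_V$, and their norms are upper semicontinuous in $\omega$. Thus $\limsup_{\omega\to\omega_0}\|f_\omega\|\le\|f_{\omega_0}\|+k\varepsilon M$. Now let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:vanish}]
Since $A\in\cN_\cG$, its crossed product by any compact open subgroupoid has zero $K$-theory.

In case (B) we have $\cK|_U=U\times\Gamma$. For a finite subgroup $F\le\Gamma$, the subgroupoid $U\times F$ is compact and open, so $K_*(A|_U\rtimes F)=0$. Proposition \ref{prop:down} gives $\Ktop_*(\Gamma;A|_U)=0$, and the result follows from $\Gamma\in\cB$.

In case (A), fix $\omega\in U$. A finite subgroup $F\le\cK_\omega$ extends to a compact open subgroupoid $V\times F\subseteq\cK$ for all sufficiently small compact open $V\ni\omega$. Indeed, choose disjoint local sections through the elements of $F$. Their multiplication table persists near $\omega$ because $\cK$ is \'etale. Hence
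\[
K_*(A_\omega\rtimes F)=\varinjlim_VK_*(A|_V\rtimes F)=0.
\]
The group $\cK_\omega$ is an increasing union of $\Gamma$-limit groups, so it lies in $\cB$. Proposition \ref{prop:down} now gives $K_*(A_\omega\rtimes_r\cK_\omega)=0$.

By Lemma \ref{lem:norm}, any class in $K_*(A|_U\rtimes_r\cK|_U)$ therefore vanishes over a compact open neighbourhood of each point. By compactness it vanishes over every member of a finite partition of $U$ into compact open sets. The algebra is the direct sum of its restrictions to these sets, so the class is zero.
\end{proof}

\section{Isomorphisms between assembly maps}\label{sec:descent}

We keep the notation of Section \ref{sec:bundle}. Put $\cH=\cG/\cK$, with quotient map $\pi:\cG\to\cH$. This is a principal, second countable ample groupoid over $\Omega$. It is Hausdorff because it injects continuously into $\Omega\times\Omega$.

\begin{thm}\label{thm:descent}
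There is a functor $A\mapsto A^\sharp$ from $\cG$-algebras to $\cH$-algebras such that, under (A) or (B), the maps $\mu(\cG,A)$ and $\mu(\cH,A^\sharp)$ are isomorphic for every $A$.
\end{thm}

The algebra $A\rtimes_r\cK$ only carries a twisted action of $\cH$, so we use a Morita equivalent algebra instead. The groupoid $\cG$ acts on the space $\cH$ by $\gamma\cdot h=\pi(\gamma)h$, with anchor map $r$. Put
\[
\cT=\cG\ltimes\cH\qquad\text{and}\qquad A^\sharp=(r^*A)\rtimes_r\cT.
\]
The map $s:\cH\to\Omega$ is $\cT$-invariant, so it makes $A^\sharp$ a $C(\Omega)$-algebra. For a compact open bisection $V\subseteq\cH$, the map $h\mapsto hV^{-1}$ preserves $r$ and commutes with the $\cG$-action. It induces an isomorphism $A^\sharp|_{s(V)}\to A^\sharp|_{r(V)}$. These isomorphisms are compatible with products and restrictions of bisections, and so define an action of $\cH$ on $A^\sharp$.

\begin{lem}\label{lem:sharp}
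Let $A$ be a $\cG$-algebra.
\begin{enumerate}
\item $A\rtimes_r\cG$ is a full corner of $A^\sharp\rtimes_r\cH$, naturally in $A$.
\item For compact open $U\subseteq\Omega$, the algebra $A|_U\rtimes_r\cK|_U$ is a full corner of $A^\sharp|_U$.
\item The construction induces a triangulated functor $KK^\cG\to KK^\cH$ which maps $\cP_\cG$ into $\cP_\cH$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Combining the left $\cG$-action and the right $\cH$-action gives a groupoid $\cT\rtimes\cH$ with unit space $\cH$. Its arrows from $h$ to $h'$ are the pairs $(\gamma,\eta)$ with $h'=\pi(\gamma)h\eta^{-1}$. Here $\gamma$ is any arrow of $\cG$ from $r(h)$ to $r(h')$, and $\eta$ is determined by $h,h'$ and $\gamma$. Thus the compact open subset $\Omega\subseteq\cH$ meets every orbit, and the restriction of $\cT\rtimes\cH$ to it is $\cG$. It follows that $A\rtimes_r\cG$ is a full corner of $(r^*A)\rtimes_r(\cT\rtimes\cH)$.

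The latter algebra equals $A^\sharp\rtimes_r\cH$. Indeed, both complete the $*$-algebra of compactly supported sections over $\cT\rtimes\cH$, and on both of them restriction to the units extends to a faithful conditional expectation onto $r^*A$.

(2) Since $\pi$ is surjective, the $\cT$-orbits are the fibres of $s$. So the compact open set $U$ meets every $\cT$-orbit in $s^{-1}(U)$. The restriction of $\cT$ to $U$ is $\cK|_U$.

(3) Pullbacks and reduced crossed products preserve homotopies, equivariantly split extensions and invariant full corners. The universal property therefore gives a functor $KK^\cG\to KK^\cH$. The construction also commutes with suspensions, mapping cones and countable direct sums. It remains to check that it preserves properness.

Let $A$ be a $\cG\ltimes Z$-algebra, where $Z$ is a proper $\cG$-space. As $\cK$ is closed and open in $\cG$, the quotient $Z/\cK$ is a locally compact Hausdorff $\cH$-space. Each of its compact subsets lies in the image $\bar C$ of a compact set $C\subseteq Z$, and
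\[
\{h:h\bar C\cap\bar C\ne\emptyset\}=\pi\big(\{\gamma:\gamma C\cap C\ne\emptyset\}\big)
\]
is compact. So $Z/\cK$ is a proper $\cH$-space. Now $r^*A$ is an algebra over $Z\times_\Omega\cH$. The map $(z,h)\mapsto h^{-1}\cdot\cK z$ from this space to $Z/\cK$ is continuous, $\cG$-invariant and $\cH$-equivariant. It makes $A^\sharp$ an $\cH\ltimes(Z/\cK)$-algebra.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:descent}]
First let $A$ be separable, and write $P=P(A)$ and $N=N(A)$. By Proposition \ref{prop:vanish} and Lemma \ref{lem:sharp}(2), $K_*(N^\sharp|_U)=0$ for all compact open $U\subseteq\Omega$. A compact open subgroupoid $H\subseteq\cH$ is principal, so it has a compact open set $U$ of orbit representatives. The crossed product of $N^\sharp$ by $H$ is then Morita equivalent to $N^\sharp|_U$. Proposition \ref{prop:down} gives
\begin{equation}\label{eq:zero}
\Ktop_*(\cH;N^\sharp)=0.
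\end{equation}
The morphism $P\to A$ induces the following diagram.
\[
\begin{CD}
\Ktop_*(\cH;P^\sharp)@>{\mu(\cH,P^\sharp)}>>K_*(P^\sharp\rtimes_r\cH)@<{\cong}<<K_*(P\rtimes_r\cG)\\
@VVV @VVV @VVV\\
\Ktop_*(\cH;A^\sharp)@>{\mu(\cH,A^\sharp)}>>K_*(A^\sharp\rtimes_r\cH)@<{\cong}<<K_*(A\rtimes_r\cG)
\end{CD}
\]
The marked isomorphisms come from Lemma \ref{lem:sharp}(1). They are natural for equivariant $*$-homomorphisms, and hence for morphisms in $KK^\cG$ by the universal property. So the diagram commutes. The left column is bijective by \eqref{eq:zero} and the long exact sequence. The map $\mu(\cH,P^\sharp)$ is bijective because $P^\sharp\in\cP_\cH$. The right column is isomorphic to $\mu(\cG,A)$ by Proposition \ref{prop:BP}. Hence $\mu(\cG,A)$ is isomorphic to $\mu(\cH,A^\sharp)$, naturally in $A$.

A general $A$ is the directed union of its separable $\cG$-subalgebras $A'$. The algebras $(A')^\sharp$ embed in $A^\sharp$, and every separable subalgebra of $A^\sharp$ lies in one of them. We conclude by passing to the direct limit.
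\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:comparison}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:comparison}]
By Lemma \ref{lem:free} we may assume that the action is free. Put $A=\ell^\infty(X,\fK)^\Gamma$ and $B=A^\sharp$. Since $A$ is a $\cG\ltimes\beta Y$-algebra, $r^*A$ is an algebra over $\beta Y\times_\Omega\cH$. The map $(z,h)\mapsto h^{-1}z$ from this space to $\beta Y$ is $\cG$-invariant and $\cH$-equivariant. It makes $B$ an algebra over $\cH\ltimes\beta Y=G(Y)$. Propositions \ref{prop:Guo} and \ref{prop:STY}(2) and Theorem \ref{thm:descent} now give
\[
\Ind^\Gamma\cong\mu(G(X,\Gamma),A)\cong\mu(\cG,A)\cong\mu(\cH,B)\cong\mu(G(Y),B).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Gamma\le\Gamma_1\times\dots\times\Gamma_m$ with each $\Gamma_i$ hyperbolic. Finite subgroups of a hyperbolic group have bounded order, so the stabilisers in $\Gamma$ have bounded order.

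A $k$-graph in $\Gamma$ projects to a $k$-graph in each $\Gamma_i$, once loops are discarded. By Proposition \ref{prop:fragile}, the $i$-th projection has an $\varepsilon/m$-cut with pieces of size at most some $N_i$, independent of the graph. The union of the pullbacks of these cuts is an $\varepsilon$-cut with pieces of size at most $N_1\cdots N_m$. So $\Gamma$ is uniformly fragile.

A $\Gamma$-limit group embeds in a product of $\Gamma_i$-limit groups, so it lies in $\cB$ by Propositions \ref{prop:groups} and \ref{prop:limit}. Thus (A) holds, and the result follows from Theorem \ref{thm:comparison} and Proposition \ref{prop:STY}(1).
\end{proof}

\section{Proof of Theorem \ref{thm:counter}}\label{sec:counter}

Let $\Gamma$ be generated by the finitely supported permutations of $\ZZ$ and the shift. It is amenable, has a finite generating set $T$, and contains every finite group. Let $p_n$ be the $n$-th odd prime, and embed $F_n=SL_2(\ZZ/p_n)$ in $\Gamma$. Let $S_n\subseteq F_n$ consist of the images of
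\[
\begin{pmatrix}1&\pm2\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\\pm2&1\end{pmatrix}.
\]
These matrices generate a free subgroup of finite index in $SL_2(\ZZ)$. The Cayley graphs of $(F_n,S_n)$ have girth tending to infinity, and are expanders by Selberg's theorem (see \cite{Lub94}).

Put $X=\Gamma\times\{1,2,\dots\}$. Join $(g,n)$ to $(gs,n)$ for $s\in S_n$, and $(g,1)$ to $(gt,1)$ for $t\in T$, by edges of length $1$. Join $(g,n)$ to $(g,n+1)$ by an edge of length $n$. This weighted graph is connected and has bounded degree, so its path metric has bounded geometry. Left multiplication is a free isometric action, and $X/\Gamma$ is isometric to $\{n(n-1)/2:n\ge1\}$.

Represent $C^*(X)^\Gamma$ on $\ell^2(X)\otimes\ell^2(\NN)$. An invariant operator of propagation at most $r$ commutes with the characteristic function of $F_n\times\{n\}$ whenever $n>r+1$. Compression to these sets therefore gives a $*$-homomorphism
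\[
C^*(X)^\Gamma\longrightarrow\prod_n\big(C^*(F_n)\otimes\fK\big)\Big/\bigoplus_n\big(C^*(F_n)\otimes\fK\big).
\]
The direct sum has zero $K_1$, so classes in $K_0$ of the quotient lift to the product. Applying the canonical traces of the $C^*(F_n)$, we obtain a homomorphism
\[
\tau:K_0(C^*(X)^\Gamma)\longrightarrow\prod_n\RR\Big/\bigoplus_n\RR.
\]

Let $\Delta$ be the operator on $\ell^2(X)$ which acts on level $n$ as the Laplacian of the $S_n$-edges. It is invariant and has finite propagation. By expansion, $0$ is isolated in its spectrum. Let $q$ be the projection onto $\ker\Delta$, tensored with a rank one projection. Then $q\in C^*(X)^\Gamma$, and $\tau[q]$ is the class of the sequence $(1/\#F_n)_n$.

On the other hand, let $\xi\in K_0^\Gamma(P_r(X))$. For $n>r+1$, level $n$ spans an open and closed subset $\Gamma\times_{F_n}P_r(F_n)$ of $P_r(X)$. Choose a cycle for $\xi$ which is block diagonal with respect to the components. For large $n$, the $n$-th entry of $\tau(\Ind^\Gamma\xi)$ is then the canonical trace of the index of a class in $K_0^{F_n}(P_r(F_n))$.

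The stabiliser of a point of $P_r(F_n)$ is conjugate to a subgroup contained in the $r$-ball of $F_n$. If the girth exceeds $3r$, such a subgroup lifts to the free group and so is trivial. Hence the action on $P_r(F_n)$ is free for large $n$. By Atiyah's $L^2$-index theorem \cite{Ati76}, the trace in question equals the index of the corresponding class on $P_r(F_n)/F_n$, which is an integer. Thus $\tau(\Ind^\Gamma\xi)$ is represented by a sequence of integers, and $[q]$ is not in the image of $\Ind^\Gamma$.\qed

\begin{rem}
In this example every fibre of $\cK$ is either $\Gamma$ or a free group, so every fibre lies in $\cB$. What fails is the conclusion of Lemma \ref{lem:norm}.
\end{rem}

\appendix

\section{Proof of Proposition \ref{prop:limit}}\label{sec:app}

Let $\Gamma$ be hyperbolic. If $\Gamma$ is torsion-free, every $\Gamma$-limit group embeds in a group obtained from $\Gamma$ by finitely many extensions of centralisers \cite{KM12}, and Proposition \ref{prop:groups} applies at once. In general we use the following results of Weidmann and Reinfeldt \cite{WR19}, which extend Sela's work \cite{Sel09} to groups with torsion. Let $L$ be a $\Gamma$-limit group.
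\begin{enumerate}
\item[(L1)] There are homomorphisms $f_n:L\to\Gamma$ such that each $g\ne1$ has $f_n(g)\ne1$ for all large $n$. There is no infinite chain of non-injective epimorphisms between $\Gamma$-limit groups.
\item[(L2)] $L$ is the fundamental group of a finite graph of groups with finite edge groups, whose vertex groups are finite or one-ended $\Gamma$-limit groups.
\item[(L3)] If $L$ is one-ended, it has a JSJ decomposition. This is a finite graph of groups, possibly a single vertex, whose vertex groups are virtually abelian, finite-by-(2-orbifold group), or \emph{rigid}. Each element of the modular group $\mathrm{Mod}(L)\le\mathrm{Aut}(L)$ agrees with a conjugation on each rigid vertex group and on each finite subgroup.
\item[(L4)] If $L$ is one-ended, there are finitely many proper quotients of $L$ with the following property. For every non-injective $f:L\to\Gamma$ there is $\alpha\in\mathrm{Mod}(L)$ such that $f\circ\alpha$ factors through one of them.
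\end{enumerate}

\begin{proof}[Proof of Proposition \ref{prop:limit}]
Suppose that the statement fails. By (L1) there is a $\Gamma$-limit group $L\notin\cB$ such that every proper quotient of $L$ which is a $\Gamma$-limit group lies in $\cB$. By (L2) and Proposition \ref{prop:groups}, some one-ended vertex group $L_1\le L$ is not in $\cB$. In particular, $L_1$ does not embed in $\Gamma$.

Take $f_n:L\to\Gamma$ as in (L1). By (L4), after passing to a subsequence there are $\alpha_n\in\mathrm{Mod}(L_1)$ such that all the maps $f_n\circ\alpha_n$ factor through the same proper quotient of $L_1$. Each $\alpha_n$ is a conjugation on each finite edge group adjacent to $L_1$, so it extends to an automorphism of $L$. The sequence $(f_n\circ\alpha_n)$ then defines a homomorphism $f$ from $L$ to a non-principal ultrapower of $\Gamma$. It is not injective, so $f(L)\in\cB$.

On a rigid vertex group of $L_1$, the map $f_n\circ\alpha_n$ is conjugate to $f_n$. Hence $f$ is injective on that vertex group, which therefore lies in $\cB$. The other vertex groups in (L3) are a-T-menable. Proposition \ref{prop:groups} gives $L_1\in\cB$, a contradiction.
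\end{proof}

\begin{thebibliography}{99}

\bibitem{Ada94} S. Adams. Boundary amenability for word hyperbolic groups and an application to smooth dynamics of simple groups. \emph{Topology}, 33:765--783, 1994.

\bibitem{Ati76} M. F. Atiyah. Elliptic operators, discrete groups and von Neumann algebras. \emph{Ast\'erisque}, 32--33:43--72, 1976.

\bibitem{Bon20} C. B\"onicke. A Going-Down principle for ample groupoids and the Baum-Connes conjecture. \emph{Adv. Math.}, 372, 2020. arXiv:1806.00391.

\bibitem{BP24} C. B\"onicke and V. Proietti. Categorical approach to the Baum-Connes conjecture for \'etale groupoids. \emph{J. Inst. Math. Jussieu}, 23, 2024. arXiv:2202.08067.

\bibitem{CE01} J. Chabert and S. Echterhoff. Permanence properties of the Baum-Connes conjecture. \emph{Doc. Math.}, 6:127--183, 2001.

\bibitem{DFW21} J. Deng, B. Fu and Q. Wang. The equivariant coarse Baum-Connes conjecture for metric spaces with proper group actions. arXiv:2109.11643, 2021.

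\bibitem{Dvo16} Z. Dvo\v r\'ak. Sublinear separators, fragility and subexponential expansion. \emph{European J. Combin.}, 52:103--119, 2016.

\bibitem{FW16} B. Fu and X. Wang. The equivariant coarse Baum-Connes conjecture for spaces which admit an equivariant coarse embedding into Hilbert space. \emph{J. Funct. Anal.}, 271:799--832, 2016.

\bibitem{FWY20} B. Fu, X. Wang and G. Yu. The equivariant coarse Novikov conjecture and coarse embedding. \emph{Comm. Math. Phys.}, 380:245--272, 2020.

\bibitem{FZ22} B. Fu and J. Zhang. The equivariant coarse Baum-Connes conjecture for actions by a-T-menable groups. arXiv:2204.13313, 2022.

\bibitem{Guo26} L. Guo. A groupoid approach to the equivariant coarse Baum-Connes conjecture. arXiv:2604.25595, 2026.

\bibitem{HK01} N. Higson and G. Kasparov. $E$-theory and $KK$-theory for groups which act properly and isometrically on Hilbert space. \emph{Invent. Math.}, 144:23--74, 2001.

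\bibitem{HLS02} N. Higson, V. Lafforgue and G. Skandalis. Counterexamples to the Baum-Connes conjecture. \emph{Geom. Funct. Anal.}, 12:330--354, 2002.

\bibitem{HR00} N. Higson and J. Roe. Amenable group actions and the Novikov conjecture. \emph{J. Reine Angew. Math.}, 519:143--153, 2000.

\bibitem{KM12} O. Kharlampovich and A. Myasnikov. Limits of relatively hyperbolic groups and Lyndon's completions. \emph{J. Eur. Math. Soc.}, 14:659--680, 2012.

\bibitem{Laf12} V. Lafforgue. La conjecture de Baum-Connes \`a coefficients pour les groupes hyperboliques. \emph{J. Noncommut. Geom.}, 6:1--197, 2012.

\bibitem{Lub94} A. Lubotzky. \emph{Discrete groups, expanding graphs and invariant measures}. Birkh\"auser, 1994.

\bibitem{MN06} R. Meyer and R. Nest. The Baum-Connes conjecture via localisation of categories. \emph{Topology}, 45:209--259, 2006.

\bibitem{OAI26} OpenAI. A counterexample to the coarse Novikov conjecture. Preprint, github.com/openai/math, 2026.

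\bibitem{OO01a} H. Oyono-Oyono. Baum-Connes conjecture and extensions. \emph{J. Reine Angew. Math.}, 532:133--149, 2001.

\bibitem{OO01b} H. Oyono-Oyono. Baum-Connes conjecture and group actions on trees. \emph{$K$-Theory}, 24:115--134, 2001.

\bibitem{Oza26} N. Ozawa. Uniform amenability at infinity. arXiv:2604.22412, 2026.

\bibitem{Roe96} J. Roe. \emph{Index theory, coarse geometry, and topology of manifolds}. American Mathematical Society, 1996.

\bibitem{Sel09} Z. Sela. Diophantine geometry over groups VII: The elementary theory of a hyperbolic group. \emph{Proc. Lond. Math. Soc.}, 99:217--273, 2009.

\bibitem{Sha08} L. Shan. An equivariant higher index theory and nonpositively curved manifolds. \emph{J. Funct. Anal.}, 255:1480--1496, 2008.

\bibitem{STY02} G. Skandalis, J.-L. Tu and G. Yu. The coarse Baum-Connes conjecture and groupoids. \emph{Topology}, 41:807--834, 2002.

\bibitem{Tu99} J.-L. Tu. La conjecture de Baum-Connes pour les feuilletages moyennables. \emph{$K$-Theory}, 17:215--264, 1999.

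\bibitem{Tu12} J.-L. Tu. The coarse Baum-Connes conjecture and groupoids II. \emph{New York J. Math.}, 18:1--27, 2012.

\bibitem{WR19} R. Weidmann and C. Reinfeldt. Makanin-Razborov diagrams for hyperbolic groups. \emph{Ann. Math. Blaise Pascal}, 26:119--208, 2019.

\bibitem{WY20} R. Willett and G. Yu. \emph{Higher index theory}. Cambridge University Press, 2020.

\bibitem{Yu00} G. Yu. The coarse Baum-Connes conjecture for spaces which admit a uniform embedding into Hilbert space. \emph{Invent. Math.}, 139:201--240, 2000.

\end{thebibliography}

\end{document}
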